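\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{exam}[thm]{Example}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\Per}[1]{{}^{#1}\mathrm{Per}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
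\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\length}{length}

\title{\bf K-equivalent 3-folds and motivic BPS state counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Toda proved that birational Calabi-Yau 3-folds have the same motivic Gopakumar-Vafa invariants. We compare the underlying moduli spaces of one dimensional stable sheaves in the Grothendieck ring of varieties, for any two K-equivalent smooth projective 3-folds. The difference of their classes is divisible by the class of the affine line and is killed by a power of it. Hence every motivic invariant with values in a reduced ring agrees on the two spaces. We also show that this fails in every dimension greater than three.
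\end{abstract}

\section{Introduction}
Our starting point is the following theorem of Toda.

\begin{thm}\emph{\bf\cite[Theorem 1.4]{To1}}\label{toda}
If $\phi\colon W\dashrightarrow X$ is a birational map of smooth projective Calabi-Yau 3-folds, then the motivic Gopakumar-Vafa invariants satisfy
$$n_g^{\beta}(W)=n_g^{\phi_*\beta}(X)\qquad (g\ge 0,\ \beta\in N_1(W)).$$
\end{thm}

The integers $n_g^\beta(X)$ come from one particular motivic invariant of the moduli space $M^\beta(X)$ of stable sheaves with curve class $\beta$ and Euler characteristic one. For $\beta=0$ this space is $X$ itself. In that case the invariance of Betti numbers holds for all flops of smooth 3-folds~\cite{Ko}, and for Calabi-Yau manifolds of any dimension~\cite{Ba}. This suggests the following question.

\begin{question}\label{quest}
Which motivic invariants of $M^\beta(X)$ are birational invariants, and for which varieties $X$?
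\end{question}

\subsection{Gopakumar-Vafa invariants}
Gopakumar and Vafa~\cite{GV} proposed to count BPS states by means of the cohomology of $M^\beta(X)$. Hosono, Saito and Takahashi~\cite{HST} made this precise using intersection cohomology, and $n_g^\beta(X)$ is a motivic variant of their definition. Neither definition involves a virtual structure. Maulik and Toda~\cite{MT} later gave a definition using vanishing cycles, and studied flops for irreducible cycles. Toda~\cite{To2} proved the flop invariance of those invariants for non-contracted cycles, under a hypothesis on orientations. These later results concern Euler characteristics of perverse sheaves, and do not compare the classes of the moduli spaces in the Grothendieck ring.

To our knowledge, \cite{To1} remains the closest work on Question~\ref{quest}. It uses Joyce's wall-crossing formula~\cite{Jo}, which requires $\bL=[\mathbb{A}^1]$ and all $\bL^k-1$ to be invertible. The method therefore does not apply to the stable birational invariant of Larsen and Lunts~\cite{LL}, which sends $\bL$ to $0$. Nor does it apply to the categorical invariant of Bondal, Larsen and Lunts~\cite{BLL}, which sends $\bL$ to $1$.

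\subsection{Main result}
A birational map of smooth projective varieties is a \emph{K-equivalence} if the two canonical bundles agree on a common resolution. Examples are flops, and birational maps between varieties with nef canonical bundles.

\begin{thm}\label{main}
Let $\phi\colon W\dashrightarrow X$ be a K-equivalence of smooth projective 3-folds. For $\beta\in N_1(W)$, put
$$\delta=[M^\beta(W)]-[M^{\phi_*\beta}(X)]\in K_0(\Var/\bC).$$
\begin{itemize}
\item[(i)] We have $\bL^k\delta=0$ for some $k\ge 0$.
\item[(ii)] The class $\delta$ is divisible by $\bL$.
\item[(iii)] We have $n_g^\beta(W)=n_g^{\phi_*\beta}(X)$ for all $g\ge0$.
\item[(iv)] Suppose that $\phi$ is a composite of flops, each along disjoint $(-1,-1)$-curves and $(0,-2)$-curves. Then the two moduli spaces are piecewise isomorphic, so $\delta=0$.
\end{itemize}
\end{thm}

Part (iii) is Theorem~\ref{toda} without the Calabi-Yau hypothesis. Part (i) says that the moduli spaces are L-equivalent in the sense of~\cite{KS}. Parts (i) and (ii) together give $\delta^{k+1}=0$, and we obtain the following.

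\begin{cor}
In the situation of Theorem~\ref{main}, every ring homomorphism from $K_0(\Var/\bC)$ to a reduced ring takes the same value on $M^\beta(W)$ and $M^{\phi_*\beta}(X)$. So does every ring homomorphism which sends $\bL$ to zero or to a unit.
\end{cor}

For example, if the two moduli spaces are smooth and connected, then they are stably birational by~\cite{LL}, and their derived categories have the same class in the ring of~\cite{BLL}. The restriction to 3-folds cannot be removed.

\begin{thm}\label{fail}
For every $n\ge4$ there are a birational map $\phi\colon W\dashrightarrow X$ of Calabi-Yau $n$-folds and a class $\beta$ such that $M^\beta(W)$ and $M^{\phi_*\beta}(X)$ have different virtual Poincar\'e polynomials. In the example with $n=4$ one has $n_0^\beta(W)=28$ and $n_0^{\phi_*\beta}(X)=24$.
\end{thm}

We have not been able to decide whether $\delta=0$ for all 3-fold flops. See Remark~\ref{open}.

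\subsection{Strategy of the proof of Theorem~\ref{main}}
It suffices to treat a flop $W\to Y\leftarrow X$. Both moduli spaces map to a moduli space of stable sheaves $F$ on $Y$. Using the perverse t-structures of Bridgeland~\cite{Br2} and Van den Bergh~\cite{VdB}, we identify the two fibers over $F$ with a variety of quotients of a module $N$ and a variety of submodules of a module $N'$. These are modules over the contraction algebra of Donovan and Wemyss~\cite{DW}.

Since $F$ has codimension at least two, $N$ and $N'$ are the cokernel and the kernel of an endomorphism $a$ of a projective module. We call such a pair \emph{balanced}. Since $Y$ has hypersurface singularities, the reversed pair $(N',N)$ is also balanced. A double count expresses the difference of the two fibers, times a power of $\bL$, in terms of smaller differences for the pairs $(\ker v,\coker v)$ with $\tr(va)=1$. Part (i) follows by induction. Counting a hyperplane section in two ways is the usual source of L-equivalences~\cite{Bo,KS,KR}; the point here is the induction. For (ii) we decompose the flop into mutations and compare subrepresentations in the manner of Derksen, Weyman and Zelevinsky~\cite{DWZ}.

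Section~\ref{review} recalls Toda's invariants. Balanced pairs are introduced in Section~\ref{bal}, and their Grassmannians are compared in Section~\ref{grass}. Theorems~\ref{main} and~\ref{fail} are proved in Section~\ref{bir}. Section~\ref{tech} contains the proofs of two lemmas on families.

\subsection{Terminology used in this paper}
A variety is a reduced separated scheme of finite type over $\bC$, and points are closed points. Moduli spaces carry their reduced structure. As in~\cite{To1}, Calabi-Yau means smooth and projective with trivial canonical bundle. We write $N_1(X)$ for the space of real one cycles modulo numerical equivalence. A K-equivalence $\phi$ is an isomorphism in codimension one, and $\phi_*\colon N_1(W)\to N_1(X)$ is defined by $\phi_*D\cdot\phi_*\beta=D\cdot\beta$ for all divisors $D$. If $E\in D^b(X)$ has support of dimension at most one, then $\cl(E)\in N_1(X)$ is the class of its fundamental one cycle.

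\section{Review of motivic Gopakumar-Vafa invariants}\label{review}
\subsection{Moduli spaces of one dimensional sheaves}
Let $E$ be a coherent sheaf of dimension at most one on a projective variety, with $\chi(E)=\pm1$. Gieseker stability of $E$ does not depend on the polarization, and takes the following form.
\begin{itemize}
\item If $\chi(E)=1$, then $E$ is stable if and only if $\chi(E')\le0$ for all $E'\subsetneq E$. Equivalently, every non-zero quotient of $E$ has $\chi\ge1$.
\item If $\chi(E)=-1$, then $E$ is stable if and only if $\chi(E')\le-1$ for all $0\ne E'\subset E$.
\end{itemize}
Such sheaves with a fixed Hilbert polynomial have a projective moduli space with a universal sheaf~\cite[Sections 4.3, 4.6]{HL}.

\begin{defi}
Let $X$ be a smooth projective variety and $\beta\in N_1(X)$. We denote by $M^\beta(X)$ the moduli space of objects $E\in D^b(X)$ such that $\cl(E)=\beta$, $\chi(E)=1$, and either $E$ or $E[-1]$ is a stable sheaf of dimension at most one.
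\end{defi}

The shifted sheaves occur only when $-\beta$ is effective and non-zero. This follows the convention of~\cite{To1}. For $\beta\neq0$, the duality $\eE xt^{\dim X-1}(-,\omega_X)$ on pure one dimensional sheaves preserves fundamental cycles and gives
\begin{align}\label{dual}
M^{\beta}(X)\cong M^{-\beta}(X).
\end{align}

\subsection{Grothendieck groups of varieties}
To \emph{stratify} a variety $S$ is to replace it by the members of a finite partition into locally closed subvarieties. Two varieties over $S$ are \emph{piecewise isomorphic} if they have such partitions whose members are isomorphic over $S$ in pairs. They then have the same class in the Grothendieck group $K_0(\Var/S)$. In characteristic zero, a morphism which is bijective on points is a piecewise isomorphism.

For $\xi,\xi'\in K_0(\Var/S)$ we write
\begin{align*}
\xi\approx\xi'&\quad\mbox{if }\ \bL^k(\xi-\xi')=0\mbox{ for some }k\ge0,\\
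\xi\equiv\xi'&\quad\mbox{if }\ \xi-\xi'\in\bL\cdot K_0(\Var/S).
\end{align*}
Both relations are preserved by push-forward along a morphism $S\to S'$, and both can be checked after stratifying $S$.

\subsection{Definition of the invariants}\label{definv}
For a projective variety $A$, Toda~\cite[Section 4.1]{To1} constructs an additive map
$$\Upsilon_A\colon K_0(\Var/A)\longrightarrow\bZ[t,s].$$
For a smooth projective $Z\to A$, the coefficient of $t^as^{l-1}$ in $\Upsilon_A[Z]$ is the number of Jordan blocks of size $l$ and lowest degree $a$ for the action on $H^*(Z,\bC)$ of an ample class of $A$. He shows that
\begin{align}\label{ups}
\Upsilon_A(\bL\xi)=t^2\Upsilon_A(\xi),\qquad \Upsilon_{A'}\circ u_*=\Upsilon_A\ \mbox{ for finite }u\colon A\to A'.
\end{align}

Let $A$ be the Chow variety of effective cycles of class $\pm\beta$ on $X$, taken to be a point if $\beta=0$. The fundamental cycle defines a morphism from $M^\beta(X)$ to $A$, after a seminormalization which does not affect classes. Put $\Upsilon^\beta(X)=\Upsilon_A[M^\beta(X)]$. Let $m$ be the largest value of $a+2b$ among its monomials $t^as^b$, and write $t^{-m/2}\Upsilon^\beta(X)=\sum\nu_l^\alpha t^\alpha s^{l-1}$. Then
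\begin{align}\label{gv}
n_g^\beta(X)=\sum_{\alpha+l\ge1}(-1)^{\alpha+g}\,l\,\nu_l^\alpha\left\{\binom{\alpha+l+g}{2g+1}-\binom{\alpha+l+g-2}{2g+1}\right\},
\end{align}
where $\binom ab=0$ for $a<b$. If $M^\beta(X)$ is empty, the invariants are zero. For Calabi-Yau 3-folds this is the definition in~\cite[Section 4.4]{To1}. We use it for all smooth projective $X$.

\section{Balanced pairs over contraction algebras}\label{bal}
\subsection{Generalities}
Let $R$ be a finite product of complete local isolated compound Du Val 3-fold singularities, and assume that there is a projective small resolution $\widehat X\to\Spec R$. Let $\dD$ be the stable category of maximal Cohen-Macaulay $R$-modules. By~\cite{Bu} it is equivalent to the quotient of $D^b(\mathrm{mod}\,R)$ by the perfect complexes, and its morphism spaces are Tate cohomology groups.

The determinant of a module, with values in the class group $\Cl(R)$, is additive on exact sequences and vanishes on projective modules. It therefore defines
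$$c_1\colon K_0(\dD)\longrightarrow\Cl(R).$$
This map vanishes on modules supported in codimension at least two.

For $T\in\dD$, let $\add T$ be the category of summands of finite sums of copies of $T$. We call $T$ \emph{cluster tilting} if $\add T=\{G\mid\Hom(T,G[1])=0\}$, and \emph{basic} if its indecomposable summands are pairwise non-isomorphic. Two basic cluster tilting objects are related by a \emph{mutation} if they differ in exactly one indecomposable summand. We use the following known facts. The categories $\Per{p}$ in (v) are recalled in Paragraph~\ref{perv}.

\begin{thm}\label{known}
\begin{itemize}
\item[(i)] The category $\dD$ is Hom-finite, Krull-Schmidt and 2-Calabi-Yau, and $[2]\cong\mathrm{id}$. Its endomorphism algebras are symmetric.
\item[(ii)] If $T$ is cluster tilting, every $G\in\dD$ fits into a triangle $T^1\to T^0\to G\to T^1[1]$ with $T^0,T^1\in\add T$.
\item[(iii)] If $\bar T\oplus Z$ and $\bar T\oplus Z^*$ are related by a mutation, with $Z$ and $Z^*$ indecomposable, then there are triangles
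\begin{align}\label{exch}
Z^*\to B\to Z\to Z^*[1],\qquad Z\to B'\to Z^*\to Z[1]
\end{align}
with $B,B'\in\add\bar T$. In each triangle the first arrow is a left, and the second a right, $\add\bar T$-approximation.
\item[(iv)] Any two basic cluster tilting objects are joined by finitely many mutations.
\item[(v)] Let $\eE$ be a projective generator of $\Per{p}(\widehat X/R)$ for $p=-1$ or $0$. Then $\Gamma(\eE)$ is a cluster tilting object. The classes $c_1$ of its distinct indecomposable summands in $\dD$ form a basis of $\Cl(R)$.
\end{itemize}
\end{thm}
\begin{proof}
For (i) see~\cite[Sections 1, 7]{BIKR}, and for (ii) and (iii) see~\cite[Theorems 3.1, 5.3]{IY}.

By~\cite[Theorem 4.10]{We}, the mutation graph of maximal rigid objects is the flop graph of the minimal models of $\Spec R$, which is connected~\cite{Ko}; see also~\cite[Section 2.3]{Au}. When a cluster tilting object exists, every maximal rigid object is cluster tilting~\cite{ZZ}. This gives (iv).

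In (v), $\Gamma(\eE)$ is a Cohen-Macaulay generator whose endomorphism ring is Cohen-Macaulay of finite global dimension~\cite[3.2.9--3.2.11]{VdB}. It is cluster tilting by~\cite[Theorem 5.2.1]{Iy}. The last assertion is~\cite[Theorem B]{VdB}, since $\Cl(R)=\mathrm{Pic}(\widehat X)$.
\end{proof}

By (i), a cluster tilting object satisfies $\Hom(T,T[\pm1])=0$.

\begin{lem}\label{square}
Let $T$ be a cluster tilting object. The classes $c_1$ of its distinct indecomposable summands form a basis of $\Cl(R)$. If $c_1(G)=0$, there is a triangle $T^0\to T^0\to G\to T^0[1]$ with $T^0\in\add T$.
\end{lem}
\begin{proof}
The triangles (\ref{exch}) give
\begin{align}\label{cone}
c_1(Z)+c_1(Z^*)=c_1(B)=c_1(B').
\end{align}
So the first assertion is preserved by mutation, and it follows from Theorem~\ref{known} (iv) and (v). If $c_1(G)=0$, then $c_1(T^0)=c_1(T^1)$ in Theorem~\ref{known} (ii). Hence $T^0\cong T^1$.
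\end{proof}

\subsection{Balanced pairs}
Fix a cluster tilting object $T$ and put $\Lambda=\End_{\dD}(T)$. This is the contraction algebra. By a $\Lambda$-module we mean a finite dimensional right module.

\begin{defi}
A pair $(N,N')$ of $\Lambda$-modules is \emph{balanced} if there are a projective module $P$ and $a\in\End_\Lambda(P)$ with $N\cong\coker a$ and $N'\cong\ker a$.
\end{defi}

\begin{prop}\label{swap}
Up to isomorphism, the balanced pairs are the pairs
$$\big(\Hom(T,G),\ \Hom(T,G[-1])\big),\qquad G\in\dD,\ c_1(G)=0.$$
If $(N,N')$ is balanced, then so is $(N',N)$.
\end{prop}
\begin{proof}
The functor $\Hom(T,-)$ identifies $\add T$ with the category of projective modules. Since $\Hom(T,T[\pm1])=0$, a triangle $T^0\xrightarrow{a}T^0\to G\to T^0[1]$ with $T^0\in\add T$ gives an exact sequence
$$0\to\Hom(T,G[-1])\to\Hom(T,T^0)\xrightarrow{a}\Hom(T,T^0)\to\Hom(T,G)\to0.$$
By Lemma~\ref{square}, the objects $G$ which arise in this way are exactly those with $c_1(G)=0$. For the last assertion, replace $G$ by $G[-1]$ and use $G[-2]\cong G$.
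\end{proof}

\begin{prop}\label{tate}
Represent $T$ by a maximal Cohen-Macaulay module, and put $T^\vee=\Hom_R(T,R)$. Let $F$ be a finitely generated $R$-module of dimension at most one, and let
$$u\colon F\otimes_RT^\vee\longrightarrow\Hom_R(T,F)$$
be the natural map. Then $(\ker u,\coker u)$ is a balanced pair.
\end{prop}
\begin{proof}
Let $Q_\bullet$ be a complete resolution of $T$, so that $T=\coker(Q_1\to Q_0)$ and $T^\vee=\coker(Q_{-2}^\vee\to Q_{-1}^\vee)$. Consider
$$\Hom_R(Q_{-2},F)\to\Hom_R(Q_{-1},F)\to\Hom_R(Q_0,F)\to\Hom_R(Q_1,F).$$
The first map has cokernel $F\otimes T^\vee$, the last has kernel $\Hom_R(T,F)$, and the middle one induces $u$. So $\ker u$ and $\coker u$ are the Tate cohomology groups $\Hom_\dD(T,F[-1])$ and $\Hom_\dD(T,F)$. These identifications are natural in $T$, hence $\Lambda$-linear. Since $c_1(F)=0$, Proposition~\ref{swap} applies with $G=F[-1]$.
\end{proof}

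\section{Motivic invariants of quiver Grassmannians}\label{grass}
We keep the notation of Section~\ref{bal}. Let $I$ index the simple $\Lambda$-modules. The dimension vector of a module is its vector of Jordan-H\"older multiplicities in $\bZ^I$.

A \emph{family} over a variety $S$ is a vector bundle $\nN$ on $S$ with an $\oO_S$-linear action of $\Lambda$. For $d\in\bZ^I$, let
$$\Gr_d(\nN)\to S,\qquad \Gr^d(\nN)\to S$$
be the varieties of submodules, respectively quotient modules, of the fibers with dimension vector $d$. A pair of families is \emph{balanced} if its fibers at every point are balanced. This section proves the following.

\begin{thm}\label{key}
Let $(\nN,\nN')$ be a balanced pair of families over $S$, and let $d\in\bZ^I$.
\begin{itemize}
\item[(i)] We have $[\Gr^d(\nN)]\approx[\Gr_d(\nN')]$ in $K_0(\Var/S)$.
\item[(ii)] We have $[\Gr^d(\nN)]\equiv[\Gr_d(\nN')]$ in $K_0(\Var/S)$.
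\item[(iii)] If $\Lambda$ is Morita equivalent to a product of algebras $\bC[x]/(x^n)$, then $\Gr^d(\nN)$ and $\Gr_d(\nN')$ are piecewise isomorphic over $S$.
\end{itemize}
\end{thm}

The statement is Morita invariant, so we assume that $T=\bigoplus_{i\in I}T_i$ is basic. The next lemma is proved in Section~\ref{tech}.

\begin{lem}\label{strat}
(i) Two families with isomorphic fibers at every point become isomorphic after stratifying $S$.

(ii) Let $(\nN,\nN')$ be balanced. After stratifying $S$, there are a projective module $P$ and a morphism $a\colon S\to\End_\Lambda(P)$, with $a_s$ of constant rank, such that $\nN\cong\coker a$ and $\nN'\cong\ker a$.
\end{lem}

\subsection{Comparison after inverting $\bL$}
Since $\Lambda$ is symmetric, each projective module $P$ has a linear form $\tr\colon\End_\Lambda(P)\to\bC$ with $\tr(ab)=\tr(ba)$, such that
\begin{align}\label{pairing}
\Hom(P,V)\times\Hom(V,P)\to\bC,\qquad(\alpha,\gamma)\mapsto\tr(\gamma\alpha)
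\end{align}
is a perfect pairing for every module $V$. Indeed, for $P=\Lambda^r$ one composes the matrix trace with a symmetrizing form, and one then restricts to direct summands.

\begin{proof}[Proof of Theorem~\ref{key} (i)]
We use induction on $\sum d_i$, for all $S$ and all balanced pairs at once. There is nothing to prove if $d=0$ or if $d$ has a negative entry, so we exclude these cases. We may assume that $P$ and $a$ are as in Lemma~\ref{strat} (ii).

For $V$ of dimension vector $d$, the two spaces in (\ref{pairing}) have a dimension $m$ which depends only on $P$ and $d$. If $m=0$, then $P$ has no quotient and no submodule of dimension vector $d$, and both Grassmannians are empty. Assume $m>0$, and put
\begin{align*}
\Theta&=\{(s,v)\in S\times\End_\Lambda(P)\mid\tr(va_s)=1\},\\
J^+&=\{(s,v,P/U)\in\Theta\times\Gr^d(P)\mid U\subset\ker v\},\\
J^-&=\{(s,v,U')\in\Theta\times\Gr_d(P)\mid\im v\subset U'\}.
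\end{align*}

First project $J^+$ to $S\times\Gr^d(P)$. The fiber over $(s,\pi\colon P\to V)$ consists of the maps $v=\gamma\pi$ with $\gamma\in\Hom(V,P)$ and $\tr(\gamma\cdot\pi a_s)=1$. By (\ref{pairing}), the linear form $\gamma\mapsto\tr(\gamma\cdot\pi a_s)$ is zero exactly when $\pi a_s=0$, that is, on $\Gr^d(\nN)$. So $J^+$ is a Zariski locally trivial $\mathbb{A}^{m-1}$-bundle over the complement of $\Gr^d(\nN)$.

In the same way, the fiber of $J^-$ over $(s,\iota\colon U'\to P)$ consists of the maps $v=\iota\alpha$ with $\tr(a_s\iota\cdot\alpha)=1$. This form in $\alpha$ is zero exactly on $\Gr_d(\nN')$. Hence
\begin{align}\label{count}
\begin{split}
[J^+]&=\bL^{m-1}\big([S\times\Gr^d(P)]-[\Gr^d(\nN)]\big),\\
[J^-]&=\bL^{m-1}\big([S\times\Gr_d(P)]-[\Gr_d(\nN')]\big).
\end{split}
\end{align}

Next project to $\Theta$, and stratify $\Theta$ by the dimension vector $c$ of $\im v$. We have $c\ne0$ because $\tr(va_s)=1$. Over a stratum, $\ker v$ and $\coker v$ are families, and
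$$J^+=\Gr^{d-c}(\ker v),\qquad J^-=\Gr_{d-c}(\coker v).$$
The pair $(\coker v,\ker v)$ is balanced by definition. By Proposition~\ref{swap}, so is $(\ker v,\coker v)$. The induction hypothesis gives $[J^+]\approx[J^-]$ over $\Theta$, and hence over $S$. With (\ref{count}) this yields
\begin{align}\label{const}
[\Gr^d(\nN)]-[\Gr_d(\nN')]\approx[S\times\Gr^d(P)]-[S\times\Gr_d(P)].
\end{align}

The right hand side does not depend on $a$. The argument applies equally to the constant map $a=\mathrm{id}_P$, for which the left hand side is zero since $d\neq0$. So the right hand side of (\ref{const}) is killed by a power of $\bL$, and the result follows.
\end{proof}

\subsection{Comparison modulo $\bL$}
\begin{lem}\label{local}
Let $\mathcal K$ be a vector bundle of rank $n$ on $S$ with an action of a finite dimensional local $\bC$-algebra. Let $\Gr_j(\mathcal K)$ be the variety of $j$-dimensional submodules of its fibers. Then $[\Gr_j(\mathcal K)]\equiv[S]$ for $0\le j\le n$.
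\end{lem}
\begin{proof}
For $j<n$, consider the variety of flags $U\subset U'\subset\mathcal K_s$ of submodules of dimensions $j$ and $j+1$. Its fiber over $U$ is the space of lines in the socle of $\mathcal K_s/U$. Its fiber over $U'$ is the space of hyperplanes in the top of $U'$. After stratifying their targets, both projections are projectivizations of non-zero vector bundles. So $[\Gr_j(\mathcal K)]\equiv[\Gr_{j+1}(\mathcal K)]$, and $\Gr_0(\mathcal K)=S$.
\end{proof}

Consider a mutation between $T'=\bar T\oplus Z$ and $T''=\bar T\oplus Z^*$. Let $G\in\dD$ and $H=\Hom(-,G)$. The triangles (\ref{exch}) give exact sequences
\begin{align}\label{seqs}
H(Z)\xrightarrow{\rho}H(B)\xrightarrow{\sigma^*}H(Z^*),\qquad H(Z^*)\xrightarrow{\rho^*}H(B')\xrightarrow{\sigma}H(Z).
\end{align}

\begin{lem}\label{kernels}
If $c_1(G)=0$, then $\dim\ker\rho=\dim\ker\rho^*$.
\end{lem}
\begin{proof}
By Lemma~\ref{square} applied to $G[1]$, there is a triangle $G\to T^0\xrightarrow{b}T^0\to G[1]$ with $T^0\in\add T'$. Let $b_*$ be the endomorphism of $K=\Hom(Z^*[1],T^0)$ induced by $b$.

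On $\add T'$, the functor $H$ is the kernel of $b$ acting on $\Hom(-,T^0)$. By the first triangle in (\ref{exch}), $K$ is the kernel of $\Hom(Z,T^0)\to\Hom(B,T^0)$. Hence $\ker\rho\cong\ker b_*$.

The map $H(B')\to\Hom(B',T^0)$ is injective. So is $\Hom(Z^*,T^0)\to\Hom(B',T^0)$, because $\Hom(Z[1],T^0)=0$. Hence $\ker\rho^*$ is the kernel of $H(Z^*)\to\Hom(Z^*,T^0)$. This kernel is the cokernel of $b$ acting on $\Hom(Z^*,T^0[-1])\cong K$. Thus $\ker\rho^*\cong\coker b_*$, which has the same dimension as $\ker b_*$.
\end{proof}

By Theorem~\ref{known} (iv), we can fix a sequence of mutations from $T$ to $T[1]$. Let $\widetilde T$ be the direct sum of all objects in the sequence. The next lemma is also proved in Section~\ref{tech}.

\begin{lem}\label{functor}
Let $(\nN,\nN')$ be balanced. After stratifying $S$, there is a contravariant linear functor $\hH$ from $\add\widetilde T$ to vector bundles on $S$ with the following properties.
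\begin{itemize}
\item[(a)] Each fiber $\hH_s$ is isomorphic to $\Hom(-,G_s)$ for some $G_s$ with $c_1(G_s)=0$.
\item[(b)] We have $\hH(T)\cong\nN$ and $\hH(T[1])\cong\nN'$ as families of $\Lambda$-modules.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{key} (ii)]
Take $\hH$ as in Lemma~\ref{functor}. Let $T'$ be a member of the sequence and $\lambda\in\Hom(\Cl(R),\bZ)$. Denote by $Q(T',\lambda)$ the variety of pairs $(s,U)$, where $U$ is a subfunctor of $\hH_s|_{\add T'}$ such that $\dim U(E)=\lambda(c_1(E))$ for all $E\in\add T'$.

\emph{Step 1.} Consider one mutation, from $T'=\bar T\oplus Z$ to $T''=\bar T\oplus Z^*$. By Lemma~\ref{kernels}, we may stratify $S$ so that $\ker\rho$ and $\ker\rho^*$ have the same constant dimension $c$. Define $\kappa\in\Hom(\Cl(R),\bZ)$ to be zero on the classes of the summands of $\bar T$ and to be $c$ on $c_1(Z^*)$. This is possible by Lemma~\ref{square}. We claim that
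\begin{align}\label{mut}
[Q(T',\lambda)]\equiv[Q(T'',\lambda+\kappa)]\qquad\mbox{for all }\lambda.
\end{align}

Both varieties map to the variety $\bar Q$ of pairs $(s,\bar U)$, where $\bar U$ is a subfunctor of $\hH_s|_{\add\bar T}$ with dimensions prescribed by $\lambda$. Given $\bar U$, put
$$U_{\min}=\sigma(\bar U(B')),\qquad U_{\max}=\rho^{-1}(\bar U(B)).$$
By the approximation properties, $U_{\min}$ is the sum of the images of $\bar U(\bar T)$ under all maps $Z\to\bar T$. Likewise $U_{\max}$ is the intersection of the preimages of $\bar U(\bar T)$ under all maps $\bar T\to Z$. So both are $\End(Z)$-submodules of $\hH_s(Z)$, and $U_{\min}\subset U_{\max}$ because $\bar U$ is a subfunctor. The extensions of $\bar U$ to $\add T'$ are exactly the $\End(Z)$-submodules between them. The same holds for $T''$, with
$$U^*_{\min}=\sigma^*(\bar U(B)),\qquad U^*_{\max}=(\rho^*)^{-1}(\bar U(B')).$$

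Put $b=\lambda(c_1(B))=\lambda(c_1(B'))$. The exactness of (\ref{seqs}) gives
\begin{align}\label{sum}
\dim U_{\max}+\dim U^*_{\min}=b+c=\dim U^*_{\max}+\dim U_{\min}.
\end{align}
The dimension prescribed at $Z$ is $j=\lambda(c_1(Z))$. By (\ref{cone}), the dimension prescribed at $Z^*$ is $b+c-j$. By (\ref{sum}), the conditions
$$\dim U_{\min}\le j\le\dim U_{\max},\qquad\dim U^*_{\min}\le b+c-j\le\dim U^*_{\max}$$
define the same constructible subset of $\bar Q$. Outside it both fibers are empty. Now stratify $\bar Q$, and apply Lemma~\ref{local} to $U_{\max}/U_{\min}$ and $U^*_{\max}/U^*_{\min}$, over the local algebras $\End(Z)$ and $\End(Z^*)$. Both sides of (\ref{mut}) are then congruent to the class of this subset, which proves the claim.

\emph{Step 2.} We compose the congruences (\ref{mut}) along the sequence. Since $c_1(T_i[1])=-c_1(T_i)$, after stratifying $S$ we obtain a vector $k\in\bZ^I$ with
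$$[\Gr_e(\nN)]\equiv[\Gr_{k-e}(\nN')]\qquad\mbox{for all }e\in\bZ^I.$$
We may assume that $S$ is non-empty and that $\nN$ has constant dimension vector $n$. We have $[S]\not\equiv0$, as one sees by restricting to a point and taking virtual Poincar\'e polynomials. So the case $e=n$ shows that $\Gr_{k-n}(\nN')$ is non-empty, whence $k\ge n$. The case $e=k$ shows that $\Gr_k(\nN)$ is non-empty, whence $k\le n$. Thus $k=n$, and the case $e=n-d$ is the assertion.
\end{proof}

\subsection{The uniserial case}
\begin{proof}[Proof of Theorem~\ref{key} (iii)]
A square matrix over $\bC[x]/(x^n)$ can be made diagonal by row and column operations. Its kernel is therefore isomorphic to the $\bC$-linear dual of its cokernel. By Lemma~\ref{strat} (i), we may assume that $\nN'$ is the dual family of $\nN$. Taking annihilators then gives $\Gr^d(\nN)\cong\Gr_d(\nN')$.
\end{proof}

\begin{rmk}\label{open}
The only obstacle to an exact equality in the proof of Theorem~\ref{key} (i) is the factor $\bL^{m-1}$ in (\ref{count}). It cannot be cancelled formally, because $\bL$ is a zero divisor~\cite{Bo}. We do not know whether the two classes are equal for every contraction algebra.
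\end{rmk}

\section{Birational invariance of the counting invariants}\label{bir}
Let $\phi\colon W\dashrightarrow X$ be a flop of smooth projective 3-folds, with small crepant contractions
$$W\xrightarrow{f^\dag}Y\xleftarrow{f}X.$$
The projective variety $Y$ has isolated compound Du Val singularities. Fix an ample divisor $\omega$ on $Y$ and an integer $h\ge0$. Let $S$ be the moduli space of stable sheaves on $Y$ with Hilbert polynomial $hn+1$. For $h=0$ it is $Y$ itself. We prove the following relative form of the main theorem.

\begin{thm}\label{flop}
Let $\beta\in N_1(W)$ satisfy $f^{\dag*}\omega\cdot\beta=h$. Then the derived push-forwards define morphisms $M^\beta(W)\to S\leftarrow M^{\phi_*\beta}(X)$, and in $K_0(\Var/S)$ we have
$$[M^\beta(W)]\approx[M^{\phi_*\beta}(X)],\qquad[M^\beta(W)]\equiv[M^{\phi_*\beta}(X)].$$
If the exceptional locus of $f$ is a disjoint union of $(-1,-1)$-curves and $(0,-2)$-curves, then the two spaces are piecewise isomorphic over $S$.
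\end{thm}

\subsection{Perverse t-structures}\label{perv}
Let $\cC=\{E\in\Coh(X)\mid\dR f_*E=0\}$. By~\cite[Section 3.1]{VdB}, there are two torsion pairs on $\Coh(X)$,
\begin{align*}
\tT_{-1}&=\{E\mid R^1f_*E=0,\ \Hom(E,\cC)=0\},&\fF_{-1}&=\{E\mid f_*E=0\},\\
\tT_0&=\{E\mid R^1f_*E=0\},&\fF_0&=\{E\mid f_*E=0,\ \Hom(\cC,E)=0\},
\end{align*}
and $E\in\tT_{-1}$ if and only if $f^*f_*E\to E$ is surjective. The abelian category $\Per{p}(X/Y)$ consists of the complexes $E$ with $H^{-1}(E)\in\fF_p$, $H^0(E)\in\tT_p$ and no other cohomology. The functor $\dR f_*$ from it to $\Coh(Y)$ is exact.

Let $\mathbf M(X)$ be the disjoint union of the spaces $M^\gamma(X)$ with $f^*\omega\cdot\gamma=h$, and define $\mathbf M(W)$ in the same way. The next lemma applies to both $X$ and $W$.

\begin{lem}\label{stable}
For $E\in D^b(X)$, the following are equivalent.
\begin{itemize}
\item[(a)] $E$ is a point of $\mathbf M(X)$.
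\item[(b)] $E\in\Per{0}(X/Y)$, $\dR f_*E\in S$, and no non-zero quotient of $E$ is killed by $\dR f_*$.
\item[(c)] $E\in\Per{-1}(X/Y)$, $\dR f_*E\in S$, and no non-zero subobject of $E$ is killed by $\dR f_*$.
\end{itemize}
\end{lem}
\begin{proof}
The kernel of $\dR f_*$ is $\cC$ in $\Per{0}(X/Y)$, and $\cC[1]$ in $\Per{-1}(X/Y)$. So (b) and (c) both say that $E$ lies in degrees $-1$ and $0$, that $H^{-1}(E)\in\fF_0$ and $H^0(E)\in\tT_{-1}$, and that $F=\dR f_*E\in S$. In this situation there is an exact sequence
$$0\to R^1f_*H^{-1}(E)\to F\to f_*H^0(E)\to0.$$
If $H^{-1}(E)\ne0$, the first term is non-zero of finite length. It then equals $F$ by stability, so $h=0$ and $H^0(E)=0$. Thus (b) and (c) are each equivalent to the condition that one of the following holds:
\begin{itemize}
\item[(1)] $E\in\tT_{-1}$ and $f_*E\in S$;
\item[(2)] $h=0$ and $E=E_1[1]$, where $E_1\in\fF_0$ and $R^1f_*E_1$ has length one.
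\end{itemize}

We show that (1) describes the sheaves in $\mathbf M(X)$. Suppose that (1) holds. Then $E$ has dimension at most one, and it has the required degree and Euler characteristic by the projection formula. If $E'\subsetneq E$, then $f_*E'\ne f_*E$, because $f^*f_*E\to E$ is surjective. So $\chi(E')\le\chi(f_*E')\le0$, and $E$ is stable.

Conversely, let $E\in\mathbf M(X)$ be a sheaf. Objects of $\fF_{-1}$ have $\chi\le0$, so $E$ has no non-zero quotient in $\fF_{-1}$. Hence $E\in\tT_{-1}$, and $F=f_*E$ has Hilbert polynomial $hn+1$. Suppose that $F'\subsetneq F$ has $\chi(F')\ge1$, and let $E'$ be the image of $f^*F'\to E$. Then $R^1f_*E'=0$, and $F'\subset f_*E'$ has finite colength. So $\chi(E')\ge1$, which forces $E'=E$. Then $F/F'$ has finite non-zero length, so $\chi(F')\le0$, a contradiction. Hence $F\in S$.

It remains to treat shifted sheaves. If $E_1[1]$ satisfies (a) or (2), then $h=0$, $\chi(E_1)=-1$, and $E_1$ is supported on the exceptional curves. For sheaves with such support, $\chi=\length f_*-\length R^1f_*$. This is non-negative on $\tT_0$ and negative on the non-zero objects of $\fF_0$. Therefore $E_1$ is stable if and only if $E_1\in\fF_0$.
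\end{proof}

\subsection{The fibers of the push-forward maps}
We recall the following from~\cite[Theorems A and C, and their proofs]{VdB}. There are vector bundles $\eE_X$ on $X$ and $\eE_W$ on $W$, with the structure sheaf as a direct summand, which agree over the smooth locus of $Y$. They are local projective generators of $\Per{0}(X/Y)$ and $\Per{-1}(W/Y)$. Put $L=f_*\eE_X=f^\dag_*\eE_W$ and $\aA=\eE nd_Y(L)$. Then
$$\Psi_X=\dR f_*\hH om(\eE_X,-),\qquad\Psi_W=\dR f^\dag_*\hH om(\eE_W,-)$$
are equivalences onto $D^b(\Coh\aA)$, and they restrict to
$$\Per{0}(X/Y)\cong\Coh\aA\cong\Per{-1}(W/Y).$$

Let $\varepsilon\in\aA$ be the projection onto the summand $\oO_Y$ of $L$. Then $\Psi_X(E)\varepsilon=\dR f_*E$, and likewise for $W$. Let $R$ be the product of the completed local rings of $Y$ at its singular points, and let $T$ be the completion of $L$. By Theorem~\ref{known} (v), $T$ is cluster tilting. The sheaf $\aA/\aA\varepsilon\aA$ is supported at the singular points, and is the algebra $\Lambda=\End_\dD(T)$. So the $\Lambda$-modules are the coherent $\aA$-modules killed by $\varepsilon$.

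The functor $E\mapsto E\varepsilon$ has left adjoint $F\mapsto F\otimes L^\vee$ and right adjoint $F\mapsto\hH om(L,F)$. For $F\in S$, consider the natural map
$$u_F\colon F\otimes L^\vee\longrightarrow\hH om(L,F),$$
and put $N(F)=\ker u_F$ and $N'(F)=\coker u_F$. These are $\Lambda$-modules. By Proposition~\ref{tate} they form a balanced pair.

\begin{lem}\label{fiber}
Let $F\in S$.
\begin{itemize}
\item[(i)] The map $U\mapsto\Psi_X^{-1}((F\otimes L^\vee)/U)$ is a bijection from the submodules of $N(F)$ to the points of $\mathbf M(X)$ with push-forward $F$.
\item[(ii)] For a submodule $U'\subset N'(F)$, let $E_{U'}$ be its preimage in $\hH om(L,F)$. The map $U'\mapsto\Psi_W^{-1}(E_{U'})$ is a bijection from the submodules of $N'(F)$ to the points of $\mathbf M(W)$ with push-forward $F$.
\end{itemize}
\end{lem}
\begin{proof}
By adjunction, $F\otimes L^\vee$ has no non-zero quotient killed by $\varepsilon$, and $\hH om(L,F)$ has no non-zero submodule killed by $\varepsilon$. For an $\aA$-module $E$ with $E\varepsilon\cong F$, the counit and the unit give a factorization of $u_F$,
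\begin{align}\label{factor}
F\otimes L^\vee\longrightarrow E\longrightarrow\hH om(L,F).
\end{align}
Both maps are isomorphisms after multiplication by $\varepsilon$. They are unique up to scalars, since $\End(F)=\bC$.

The first map is surjective exactly when $E$ has no non-zero quotient killed by $\varepsilon$. So such modules $E$ correspond to the submodules of $\ker u_F$. The second map is injective exactly when $E$ has no non-zero submodule killed by $\varepsilon$. So such modules $E$ correspond to the submodules of $\hH om(L,F)$ containing $\im u_F$. Now apply Lemma~\ref{stable} (b) on $X$ and Lemma~\ref{stable} (c) on $W$.
\end{proof}

For an $\aA$-module $E$ of dimension at most one, put $\beta(E)=\cl(\Psi_W^{-1}E)$. Then
\begin{align}\label{class}
\cl(\Psi_X^{-1}E)=\phi_*\beta(E).
\end{align}
This is shown as in~\cite[Proposition 5.2]{To1}. The equivalence $\Phi=\Psi_X^{-1}\Psi_W$ is the identity over the smooth locus of $Y$. So for a divisor $D$ on $W$, the object $\Phi(\oO_W(D))$ has rank one and first Chern class $\phi_*D$. For $E'=\Psi_W^{-1}E$, Riemann-Roch turns the equality $\chi(\oO_W(D),E')=\chi(\Phi\oO_W(D),\Phi E')$ into
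$$\chi(E')-D\cdot\cl(E')=\chi(\Phi E')-\phi_*D\cdot\cl(\Phi E').$$
Since $D$ is arbitrary, (\ref{class}) follows.

\begin{proof}[Proof of Theorem~\ref{flop}]
Apply $\Psi_X$ to a universal object over $\mathbf M(X)$. By Lemma~\ref{stable}, the derived restriction of the result to each point is an $\aA$-module. The result is therefore a flat family of $\aA$-modules~\cite[Lemma 4.3]{Br1}. Multiplying it by $\varepsilon$ gives a flat family of stable sheaves on $Y$, and hence a morphism $\mathbf M(X)\to S$. The same holds for $W$.

Let $\fF$ be a universal sheaf on $Y\times S$. A presentation of $L$ by vector bundles expresses $\hH om(L,\fF)$ as the kernel of a map of $S$-flat sheaves. By generic flatness, we can stratify $S$ into connected pieces over which $\hH om(L,\fF)$ commutes with base change, and over which the source, target and cokernel of $u_\fF$ are flat. We work over one such piece. There $\im u_\fF$ is flat, and $\nN=\ker u_\fF$ and $\nN'=\coker u_\fF$ form a balanced pair of families, with fibers $N(F)$ and $N'(F)$.

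After twisting the universal objects by line bundles, the factorization (\ref{factor}) exists in families. Over $\mathbf M(X)$ its first map is surjective, and the kernel is a subbundle of the pull-back of $\nN$. Over $\mathbf M(W)$ its second map is injective on fibers, and the cokernel is a quotient bundle of the pull-back of $\nN'$. We obtain morphisms
$$\mathbf M(X)\to\coprod_d\Gr^d(\nN),\qquad\mathbf M(W)\to\coprod_d\Gr_d(\nN').$$
By Lemma~\ref{fiber} they are bijective on points, so they are piecewise isomorphisms.

A point of $\Gr^d(\nN)$ gives an extension of $\im u_F$ by a $\Lambda$-module of dimension vector $d$. A point of $\Gr_d(\nN')$ gives an extension in the opposite order. In both cases the $\aA$-module has class
$$\beta(d)=\beta(\im u_F)+\sum_{i\in I}d_i\,\beta(V_i),$$
where the $V_i$ are the simple $\Lambda$-modules. By flatness, $\beta(\im u_F)$ is constant on our piece. Using (\ref{class}), we conclude that over this piece $M^{\phi_*\beta}(X)$ and $M^\beta(W)$ are piecewise isomorphic to
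$$\coprod_{\beta(d)=\beta}\Gr^d(\nN)\qquad\mbox{and}\qquad\coprod_{\beta(d)=\beta}\Gr_d(\nN')$$
respectively. Only finitely many terms are non-empty. The two relations now follow from Theorem~\ref{key} (i) and (ii).

Finally, the category of $\Lambda$-modules is equivalent to $\cC$. Its simple objects are the sheaves $\oO_{C_i}(-1)$, where the $C_i$ are the exceptional curves~\cite[Section 3.5]{VdB}. Under the last hypothesis of the theorem, there are no extensions between distinct simple objects, and
$$\dim\Ext^1(\oO_{C_i}(-1),\oO_{C_i}(-1))=h^0(N_{C_i/X})\le1.$$
So Theorem~\ref{key} (iii) applies.
\end{proof}

\begin{exam}
Let $\phi$ be the flop of a $(-1,-1)$-curve $C^\dag\subset W$ to $C\subset X$, and let $F$ be the skyscraper sheaf at the node. Then $\Lambda$ is Morita equivalent to $\bC$, and $N(F)$ and $N'(F)$ have length two. For $d=0,1,2$, the corresponding objects on $X$ are $\oO_C(-2)[1]$, the points of $C$, and $\oO_C$. On $W$ they are $\oO_{C^\dag}$, the points of $C^\dag$, and $\oO_{C^\dag}(-2)[1]$.
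\end{exam}

\subsection{Proof of Theorem~\ref{main}}
\begin{proof}
A K-equivalence of smooth projective 3-folds is a composite of flops~\cite[Theorem 4.6]{Ka}, and the intermediate 3-folds are smooth~\cite[Theorem 2.4]{Ko}. So we may assume that $\phi$ is a flop. By (\ref{dual}) we may assume that $h=f^{\dag*}\omega\cdot\beta\ge0$. If $h$ is not an integer, both moduli spaces are empty. Otherwise (i), (ii) and (iv) follow from Theorem~\ref{flop} by pushing forward to a point.

For (iii), let $\bar A$ be the Chow variety of one cycles of degree $h$ on $Y$, which is a point if $h=0$. Pushing forward from $S$ gives $[M^\beta(W)]\approx[M^{\phi_*\beta}(X)]$ in $K_0(\Var/\bar A)$. By (\ref{ups}), $\Upsilon_{\bar A}$ takes the same value on the two classes. The push-forward maps from $\Chow_{\pm\beta}(W)$ and $\Chow_{\pm\phi_*\beta}(X)$ to $\bar A$ are finite, because only finitely many curves are contracted. Using (\ref{ups}) again, we get $\Upsilon^\beta(W)=\Upsilon^{\phi_*\beta}(X)$, and (iii) follows from (\ref{gv}).
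\end{proof}

\subsection{Proof of Theorem~\ref{fail}}
\begin{proof}
Let $\bar\Sigma$ be a quartic surface whose only singularity is one node. Let $\Sigma\to\bar\Sigma$ be its minimal resolution, a K3 surface, with exceptional curve $C$. Let $X=\Sigma^{[2]}$ be the Hilbert scheme of two points. Its Hilbert-Chow divisor $\Delta=\bP(T_\Sigma)$ has fibers $r_x$ for $x\in\Sigma$, whose class we call $r$. Let $\ell$ be the class of a line in the plane $\Pi=C^{[2]}\subset X$. The scheme $\Delta\cap\Pi$ is the discriminant conic in $\Pi$.

\emph{Step 1: the contracted curves.} The positive dimensional fibers of $X\to\Sym^2\bar\Sigma$ are the curves $r_x$ and $C_x=C+x$ for $x\notin C$, and the surface $\Pi\cup\Delta|_C$. Here $\Delta|_C=\bP(\oO(2)\oplus\oO(-2))$ is the Hirzebruch surface $\mathbb F_4$, and its negative section is the discriminant conic. Intersecting with $\Delta$ and with $H^2(\Sigma)$ shows that $\ell$ and $r$ are independent, and that $C_x$ has class $\ell+r$. So the irreducible contracted curves are:
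\begin{itemize}
\item the curves in $\Pi$, of class $a\ell$ with $a\ge1$;
\item the curves $r_x$, of class $r$, and the curves $C_x$, of class $\ell+r$;
\item the remaining curves in $\mathbb F_4$, of class $2a\ell+br$ with $a\ge1$ and $b\ge4a$.
\end{itemize}
In particular $\ell$ spans an extremal ray whose locus is $\Pi$. The divisor of subschemes meeting $C$ is negative on $\ell$, so this ray can be contracted. Hence the Mukai flop~\cite{Mu} of $X$ along $\Pi$ is a projective holomorphic symplectic 4-fold $W$. Let $\Pi'\subset W$ be the dual plane. We identify $N_1(W)$ with $N_1(X)$ by $\phi_*$, and take $\beta=r$.

\emph{Step 2: the cycles of class $r$.} Let $p\colon\widetilde X\to X$ and $q\colon\widetilde X\to W$ be the blow-ups along $\Pi$ and $\Pi'$, with common exceptional divisor $E$. For a divisor $D$ on $X$ with strict transform $D'$, we have $q^*D'=p^*D+(D\cdot\ell)E$. So a line in $\Pi'$ has class $-\ell$. A curve $\Gamma\not\subset\Pi$, with strict transform $\widetilde\Gamma\subset\widetilde X$, becomes a curve of class $\Gamma+(E\cdot\widetilde\Gamma)\ell$ on $W$.

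For $x\in C$, the scheme $r_x\cap\Pi$ is one reduced point, because $\Pi$ embeds in $\Sym^2\Sigma$. So $r_x$ becomes a smooth rational curve $r_x'$ of class $r+\ell$, which meets $\Pi'$ in one reduced point. The curves $C_x$ do not meet $\Pi'$.

An effective cycle of class $r$, on $X$ or on $W$, is contracted over $\Sym^2\bar\Sigma$. By Step 1, the only such cycles on $X$ are the $r_x$. On $W$, comparison of the coefficients of $r$ shows that the connected ones are
$$r_x\quad(x\notin C),\qquad r'_x+\ell'\quad(x\in C),$$
where $\ell'\subset\Pi'$ is a line through $r_x'\cap\Pi'$. The pairs $(x,\ell')$ form a $\bP^1$-bundle $\Xi$ over $C$.

\emph{Step 3: the moduli spaces.} Each of these cycles $\Gamma$ is a smooth rational curve, or a union of two such curves with one node. The sheaf $\oO_\Gamma$ is stable with $\chi=1$. Conversely, a stable sheaf with $\chi=1$ has connected support. If its cycle is $\Gamma$, then it is a pure $\oO_\Gamma$-module with a non-zero section. The image of this section has $\chi\ge1$, so the sheaf is $\oO_\Gamma$. Hence
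\begin{align}\label{ex}
[M^r(X)]=[\Sigma],\qquad[M^r(W)]=[\Sigma]-[C]+[\Xi].
\end{align}
The difference is $\bL+\bL^2$. For $n>4$, multiply $X$ and $W$ by an abelian variety of dimension $n-4$. A connected cycle of class $(r,0)$ lies over one point of the abelian variety, so both moduli spaces are multiplied by it. The virtual Poincar\'e polynomials then differ by $(t^2+t^4)(1+t)^{2n-8}$.

\emph{Step 4: the invariants for $n=4$.} The strict transform of $\Delta$ in $\widetilde X$ is the blow-up of $\Delta$ along the conic. It is a flat family of curves over $\Sigma$. So $x\mapsto r_x$ extends to an injective morphism $\Sigma\to\Chow_r(W)$. Thus (\ref{ex}) holds over the Chow varieties, and each of $\Sigma$, $C$ and $\Xi$ is finite over them. By (\ref{ups}) and the hard Lefschetz theorem,
$$\Upsilon^r(X)=s^2+21t^2,\qquad\Upsilon^r(W)=(s^2+21t^2)-s+(s^2+t^2).$$
Formula (\ref{gv}) gives $n_0^r(X)=3+21=24$ and $n_0^r(W)=6+22=28$.
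\end{proof}

\section{Some technical lemmas}\label{tech}
In both proofs, noetherian induction allows us to assume that $S$ is integral and affine, and to replace it by a dense open subset.

\subsection{Proof of Lemma~\ref{strat}}
\begin{proof}
(i) The $\Lambda$-linear maps between two families form the kernel of a map of vector bundles. Shrink $S$ so that this map has constant rank. An isomorphism between the fibers at one point then extends to a homomorphism of families. This is an isomorphism on a dense open subset.

(ii) Let $K$ be the function field of $S$. Every projective $\Lambda\otimes K$-module is induced from a projective $\Lambda$-module. We spread out a minimal projective presentation of $\nN\otimes K$ to
$$P_1\otimes\oO_S\xrightarrow{b}P_0\otimes\oO_S\to\nN\to0.$$
After shrinking $S$, the map $b$ has constant rank, and its kernel and image lie in the radicals. So the presentation is minimal at every point $s$.

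Any projective presentation of $\nN_s$ is the direct sum of the minimal one, an identity map, and a map $Q\to0$ with $Q$ projective. Apply this to an endomorphism which exhibits $(\nN_s,\nN'_s)$ as a balanced pair. We find
$$P_0\cong P_1\oplus Q,\qquad\nN'_s\cong\ker b_s\oplus Q.$$
By the Krull-Schmidt theorem, $Q$ does not depend on $s$. Put $P=P_0$ and $a=(b,0)\colon P_1\oplus Q\to P_0$. Then $\coker a=\nN$, and $\ker a$ has the same fibers as $\nN'$. We conclude by (i).
\end{proof}

\subsection{Proof of Lemma~\ref{functor}}
\begin{proof}
Take $P$ and $a$ as in Lemma~\ref{strat} (ii), and write $P=\Hom(T,T^0)$ with $T^0\in\add T$. Represent $T^0$ by a module, and lift $a$ to an element $\tilde a\in\End_R(T^0)\otimes_\bC\oO(S)$. Let $G_s\in\dD$ be the cone of $\tilde a_s$. Then $c_1(G_s)=0$.

Let $Q_\bullet$ be a complete resolution of $\widetilde T$, and put $K^\bullet=\Hom_R(Q_\bullet,T^0)$. Each space $H^i(K^\bullet)=\Hom_\dD(\widetilde T,T^0[i])$ is finite dimensional. Let $D^\bullet$ be the cone of $\tilde a$ acting on $K^\bullet\otimes_\bC\oO(S)$. The complex $D^\bullet\otimes\bC(s)$ has zeroth cohomology $\Hom_\dD(\widetilde T,G_s)$. If $a^i$ denotes the action of $a$ on $H^i(K^\bullet)\otimes\oO(S)$, there is an exact sequence
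\begin{align}\label{ses}
0\to\coker a^0\to H^0(D^\bullet)\to\ker a^1\to0.
\end{align}
Shrink $S$ so that $a^0$ and $a^1$ have constant rank. Then $H^0(D^\bullet)$ is a vector bundle. By the five lemma, its fiber at $s$ is $\Hom_\dD(\widetilde T,G_s)$.

The algebra $\End_\dD(\widetilde T)$ consists of the homotopy classes of endomorphisms of $Q_\bullet$. It therefore acts on $H^0(D^\bullet)$, compatibly with (\ref{ses}) and with passage to fibers. This action defines a functor $\hH$ on $\add\widetilde T$ with $\hH(\widetilde T)=H^0(D^\bullet)$, and (a) holds. Since $\Hom(T,T^0[1])=0$ and $\Hom(T[1],T^0)=0$, the sequence (\ref{ses}) gives $\hH(T)\cong\coker a$ and $\hH(T[1])\cong\ker a$. This is (b).
\end{proof}

\end{document}
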